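\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,xspace,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\qpr}{\textsf{QP-Ratio}\xspace}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\alg}{\mathsf{alg}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\otilde}{\widetilde{O}}
\newcommand{\iprod}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{On the Approximability of Quadratic Programming\\ with a Ratio Objective}
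\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given real coefficients $a_{ij}$, the \qpr problem asks for
\[
\max_{x\in\{-1,0,1\}^n,\ x\neq 0}\ \frac{\sum_{i\ne j}a_{ij}x_ix_j}{\sum_i x_i^2}.
\]
Bhaskara, Charikar, Manokaran and Vijayaraghavan gave an $\otilde(n^{1/3})$
approximation for this problem, and an $\otilde(n^{1/4})$ approximation for
bipartite instances. We improve both exponents.

For general instances we round their semidefinite relaxation with a loss of
$O(n^{1/4}\sqrt{\log n})$. This determines the integrality gap of the
relaxation up to a logarithmic factor. For bipartite instances we use a
stronger relaxation to get past that gap, and obtain an $\otilde(n^{1/6})$
approximation.

We also show that a polynomial loss is necessary if the Planted Clique
conjecture holds: under it, \qpr has no $n^{1/7-\eps}$ approximation for any
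$\eps>0$.
\end{abstract}

\section{Introduction}

Semidefinite programming (SDP) approximates the maximum of a quadratic form
over $\{\pm1\}^n$ within a factor $O(\log n)$~\cite{NRT,CW}, and within a
constant when the form is bipartite~\cite{AN}. Much less is understood when
variables may also be set to zero and we are charged for each one that is not.
The basic problem of this kind was introduced by Bhaskara, Charikar, Manokaran
and Vijayaraghavan~\cite{BCMV}. For a symmetric matrix $A=(a_{ij})$ with zero
diagonal, it is
\begin{equation}\label{eq:def}
\qpr:\qquad \opt(A)=\max_{x\in\{-1,0,1\}^n,\ x\ne0}\val(x),
\qquad\text{where }\val(x)=\frac{x^TAx}{\norm{x}_1}.
\end{equation}
A degree-normalized variant appears in Trevisan's spectral algorithm for Max
Cut~\cite{Tre}. The objective~\eqref{eq:def} itself is used to find polarized
communities in signed networks, where rounding an eigenvector gives an
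$O(\sqrt n)$ approximation~\cite{BGGOR}. Exact methods for ternary ratio
problems are studied in~\cite{MPSS}.

The main theorem of~\cite{BCMV} is an $\otilde(n^{1/3})$ approximation based
on an SDP. The same paper shows that this SDP has integrality gap
$\widetilde\Omega(n^{1/4})$, already on bipartite instances (those whose
nonzero entries form a bipartite graph). It matches the gap on such instances
and leaves the general case open. To our knowledge, neither approximation
ratio has been improved since. On the hardness side, \cite{BCMV} rules out
constant factors under an assumption on random $k$-AND, and asks for a hardness
factor of the form $n^{\eps}$.

\subsection{Our results}

Our main result is a randomized polynomial time $O(n^{1/4}\sqrt{\log n})$
approximation for every instance of \qpr (Theorem~\ref{thm:main}). It rounds
the SDP of~\cite{BCMV}, whose integrality gap is therefore
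$\widetilde\Theta(n^{1/4})$. The obstacle in non-bipartite instances is that
one cannot isolate the edges between long and short SDP vectors, because the
edges inside either class may contribute a large negative amount. We avoid
discarding any edges. After perturbing the diagonal of the SDP solution, which
the objective ignores, we take a block Cholesky decomposition and show that
every term in it is cheap to round.

For bipartite instances we go below the integrality gap, and give an
$O(n^{1/6}\log^2n)$ approximation (Theorem~\ref{thm:bip}). The same ratio
follows for arbitrary $A$ if the numerator is replaced by its absolute value
(Corollary~\ref{cor:abs}). The relaxation here allows conditioning on one
variable, in the manner of Sherali and Adams~\cite{SA}. Conditioning was used
for Densest $k$-Subgraph in~\cite{BCCFV}, and the principle that either
conditioning makes progress or correlations are weak comes from global
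correlation rounding~\cite{BRS,RT}. In a related vein, Hopkins and
Tiegel~\cite{HT} improve on spectral bounds for the $2\to q$ norm by deriving
test directions from single rows of the input. In our setting one conditioning
may reveal only a small part of the solution, so we superpose Gaussian samples
from many different conditionings.

Finally, assuming the Planted Clique conjecture, we show that \qpr is hard to
approximate within $n^{1/7-\eps}$ (Theorem~\ref{thm:hard}). The link between
planted cliques and sparse eigenvalues is known; see Koiran and
Zouzias~\cite{KZ}, and Tang, Han and Zhang~\cite{THZ} for polynomial hardness
of sparse matrix norms. Those problems prescribe the size of the support.
\qpr does not, so our reduction has to make dense solutions unprofitable.

Under the conjecture, then, the best exponent for general instances lies
between $1/7$ and $1/4$. We do not determine it. In particular, we do not know
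how to extend the $n^{1/6}$ bound to general instances.

\section{Algorithms for QP-Ratio}\label{sec:algo}

In matrix form, the relaxation of~\cite{BCMV} is
\begin{equation}\label{eq:sdp}
\max\ \iprod{A,X}\quad\text{subject to}\quad X\succeq0,\quad \tr X=1,\quad
|X_{ij}|\le X_{jj}\ \text{ for all }i,j.
\end{equation}
An assignment $x$ gives the feasible point $xx^T/\norm{x}_1$, so the optimum
of~\eqref{eq:sdp} is at least $\opt(A)$.

We assume $A\neq0$ and write $a_{\max}=\max_{i,j}|a_{ij}|$. A solution with two
nonzero variables has value $a_{\max}$, and $\opt(A)\le n\,a_{\max}$. Our
algorithms generate polynomially many solutions, this one among them, and
return the best. We write $\alg$ for the value returned. As is customary, we
treat SDPs as solved exactly and Gaussians as sampled exactly. Unsubscripted
norms are Euclidean norms of vectors and operator norms of matrices.

We need two elementary rounding steps. The first is a form of the
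length-proportional rounding in~\cite{BCMV}. The second is Gaussian rounding,
as in~\cite{NRT,CW}.

\begin{lemma}\label{lem:frac}
For $w\in\R^n$ let $\kappa(w)=\norm{w}_1\norm{w}_\infty$. Given $w\ne0$, we can
find in polynomial time a solution $x$ with $\val(x)\ge w^TAw/\kappa(w)$.
\end{lemma}
\begin{proof}
Scale so that $\norm{w}_\infty=1$, and let $\theta=w^TAw/\norm{w}_1$. The
function $F(y)=y^TAy-\theta\norm{y}_1$ vanishes at $w$. Since $A$ has zero
diagonal, $F$ is affine in $y_i$ as $y_i$ ranges between $0$ and
$\operatorname{sign}(w_i)$. So we can move the fractional coordinates to
endpoints, one at a time, without decreasing $F$. A coordinate with $|w_i|=1$
is never moved. The resulting $x$ is thus nonzero, and $F(x)\ge0$.
\end{proof}

\begin{definition}
The \emph{cost} of a matrix $Y\succeq0$ is
$\cost(Y)=\big(\max_i\sqrt{Y_{ii}}\big)\cdot\sum_i\sqrt{Y_{ii}}$.
\end{definition}

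\begin{lemma}\label{lem:gauss}
Given $Y\succeq0$, we can find in polynomial time, with probability at least
$1-e^{-n}$, a solution $x$ of positive value such that
\[
\iprod{A,Y}\le O(\sqrt{\log n})\cdot\cost(Y)\cdot\val(x).
\]
\end{lemma}
\begin{proof}
We may assume $\iprod{A,Y}>0$. Let $z\sim N(0,Y)$. By Cauchy--Schwarz and the
standard moment bounds for Gaussians and their maxima,
\[
M:=\big(\E\,\kappa(z)^2\big)^{1/2}
\le\big(\E\norm{z}_1^4\big)^{1/4}\big(\E\norm{z}_\infty^4\big)^{1/4}
\le O(\sqrt{\log n})\,\cost(Y).
\]
It suffices to reach the value $\theta=\iprod{A,Y}/(2M)$. If
$\theta\le a_{\max}$, the two-variable solution does so. Otherwise
$z^TAz\le a_{\max}\norm{z}_1^2\le\theta n\,\kappa(z)$ for every $z$. Let $\pi$
be the probability that $z^TAz>\theta\kappa(z)$. Splitting the expectation
according to this event and using Cauchy--Schwarz,
\[
2\theta M=\E\,z^TAz\le\theta M+\theta nM\sqrt{\pi}.
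\]
Hence $\pi\ge n^{-2}$. Draw $n^3$ samples and apply Lemma~\ref{lem:frac} to
each.
\end{proof}

To \emph{round} a matrix will mean to apply Lemma~\ref{lem:gauss} to it, after
padding it with zeros if it is indexed by a subset of the variables. We assume
from now on that all these calls succeed, which happens with high probability.

\subsection{An $\otilde(n^{1/4})$ rounding algorithm}

The plan is to write the SDP solution, off its diagonal, as a sum of positive
semidefinite matrices of small total cost. Since $\iprod{A,\cdot}$ is linear,
it does not matter if some of them have negative value.

A natural attempt is to split each SDP vector into its projection on the span
of the long vectors and a remainder. The constraint $|X_{ij}|\le X_{jj}$ says
that a short vector has a tiny inner product with every long vector. Its
projection can still be large if the long vectors are close to linearly
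dependent. We prevent this by giving each long vector a coordinate of its own.

\begin{lemma}\label{lem:decomp}
Let $X\succeq0$ be an $N\times N$ matrix with $|X_{ij}|\le X_{jj}$ for all
$i,j$. In polynomial time we can find $Y^0,\dots,Y^r\succeq0$, with
$r=O(\log N)$, such that $\sum_\ell Y^\ell-X$ is diagonal and
\[
\sum_{\ell}\cost(Y^\ell)\le21\,N^{1/4}\tr X.
\]
\end{lemma}
\begin{proof}
Scale so that $\tr X=1$. Write $X_{ij}=\iprod{v_i,v_j}$ and $p_i=X_{ii}$, and
order the indices so that $p_1\ge p_2\ge\cdots$. Then $p_i\le1/i$. Let $r$ be
the least integer with $2^r\ge\sqrt N$. With $e_1,e_2,\dots$ orthonormal, set
\[
u_i=\begin{cases}v_i\oplus e_i/\sqrt i&\text{if }i<2^r,\\
v_i\oplus0&\text{otherwise.}\end{cases}
\]
Thus $\iprod{u_i,u_j}=X_{ij}$ for $i\ne j$, and $\norm{u_i}^2\le2/i$.

For $0\le\ell\le r$, let $P_\ell$ be the orthogonal projection onto the span of
$\{u_i:i<2^\ell\}$, so that $P_0=0$. Let $P_{r+1}$ be the identity. Define
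$Y^\ell$ as the Gram matrix of the vectors $(P_{\ell+1}-P_\ell)u_i$. The
operators $P_{\ell+1}-P_\ell$ are orthogonal projections that sum to the
identity. Hence $\sum_\ell Y^\ell$ is the Gram matrix of the $u_i$, and it
agrees with $X$ off the diagonal.

Fix $\ell<r$ and put $t=2^\ell$. We have $Y^\ell_{ii}=0$ for $i<t$, and
$Y^\ell_{ii}\le2/t$ for $i\ge t$. For indices $j\ge2t$ there is a second bound.
Let $G$ be the Gram matrix of $u_1,\dots,u_{2t-1}$, and let
$b=(X_{ij})_{i<2t}$. The added coordinates give $G\succeq I/(2t)$, and the
hypothesis on $X$ gives $\norm{b}^2\le2t\,p_j^2$. Therefore
\[
Y^\ell_{jj}\le\norm{P_{\ell+1}u_j}^2=b^TG^{-1}b\le4t^2p_j^2 .
\]
It follows that
\[
\sum_i\sqrt{Y^\ell_{ii}}\le t\sqrt{2/t}+2t\sum_jp_j\le4t,
\qquad\text{and so}\qquad
\cost(Y^\ell)\le4\sqrt{2t}.
\]
Since $2^r<2\sqrt N$, these costs sum over $\ell<r$ to at most
$8N^{1/4}/(\sqrt2-1)<20N^{1/4}$.

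For the last matrix, $Y^r_{ii}=0$ when $i<2^r$, and
$Y^r_{ii}\le p_i\le N^{-1/2}$ otherwise. Hence
$\cost(Y^r)\le N^{-1/4}\sum_i\sqrt{p_i}\le N^{1/4}$.
\end{proof}

\begin{theorem}\label{thm:main}
There is a randomized polynomial time $O(n^{1/4}\sqrt{\log n})$ approximation
algorithm for \qpr. The guarantee holds relative to the optimum
of~\eqref{eq:sdp}.
\end{theorem}
\begin{proof}
Let $X$ be optimal for~\eqref{eq:sdp}, and round every matrix given by
Lemma~\ref{lem:decomp}. As $A$ has zero diagonal,
\[
\iprod{A,X}=\sum_\ell\iprod{A,Y^\ell}
\le O(\sqrt{\log n})\sum_\ell\cost(Y^\ell)\cdot\alg
\le O(n^{1/4}\sqrt{\log n})\cdot\alg.\qedhere
\]
\end{proof}

It is shown in~\cite[Section 2.1]{BCMV} that for a complete bipartite graph
with sides $\sqrt n$ and $n$ and random $\pm1$ weights, the optimum
of~\eqref{eq:sdp} is $\Omega(\sqrt n)$, while $\opt=O(n^{1/4}\sqrt{\log n})$
with high probability. So Theorem~\ref{thm:main} is within a factor
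$O(\log n)$ of the best guarantee possible relative to this relaxation.

\subsection{The bipartite case}

The gap instance just mentioned is bipartite, so the next theorem requires a
different relaxation.

\begin{theorem}\label{thm:bip}
There is a randomized polynomial time $O(n^{1/6}\log^2n)$ approximation
algorithm for bipartite instances of \qpr.
\end{theorem}

Throughout this subsection,
\[
h=\lceil n^{2/3}\rceil\quad\text{and}\quad\gamma=\sqrt h,
\qquad\text{so that}\quad n\le\gamma^3\quad\text{and}\quad
\sqrt\gamma=O(n^{1/6}).
\]
We first reduce to instances in which one side has at most $h$ variables. We
then look on the other side for \emph{clusters}: sets of variables that become
likely to be nonzero when we condition on a single variable. If disjoint
clusters cover $h$ variables, they combine into a good solution. If they do
not, then what is left of the large side is weakly correlated, and its
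projection onto the span of the small side is short.

\paragraph{Making one side small.}
This step uses SDP duality to locate a small set of exceptional variables, much
as Grothendieck--Pietsch factorization does in column subset
selection~\cite{Tro}. An empty or zero matrix is taken to have $\opt=0$.

\begin{lemma}\label{lem:small}
Let $A$ be bipartite. After rounding one matrix, we can find principal
submatrices $A'$ and $A''$, each bipartite with a side of size at most $h$,
such that
\[
\opt(A)\le\opt(A')+\opt(A'')+O(n^{1/6}\sqrt{\log n})\cdot\alg .
\]
\end{lemma}
\begin{proof}
The following programs are dual to each other and strictly feasible, so they
attain a common value $\nu$:
\begin{align*}
&\max\{\iprod{A,Y}:\ Y\succeq0,\ \tr Y\le1,\ Y_{ii}\le1/h\text{ for all }i\},\\
&\min\{\alpha+\tfrac1h\textstyle\sum_i\beta_i:\ \alpha\ge0,\ \beta\ge0,\
A\preceq\alpha I+\diag(\beta)\}.
\end{align*}
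We have $\nu>0$ because $A\ne0$. An optimal $Y$ has cost at most
$\sqrt{n/h}\le n^{1/6}$, and rounding it gives
$\nu\le O(n^{1/6}\sqrt{\log n})\,\alg$.

For an optimal dual solution let $T=\{i:\beta_i>\nu\}$. Then $|T|\le h$, and
the principal submatrix $A_0$ on the complement of $T$ satisfies
$A_0\preceq2\nu I$. If $V_1,V_2$ are the sides of $A$, let $A'$ be induced by
$(V_1\cap T)\cup V_2$, and let $A''$ be induced by
$(V_2\cap T)\cup(V_1\setminus T)$. Each nonzero entry of $A$ lies in exactly
one of $A',A'',A_0$. Thus
$x^TAx\le(\opt(A')+\opt(A'')+2\nu)\norm{x}_1$ for every solution $x$.
\end{proof}

\paragraph{The relaxation.}
Until the proof of Theorem~\ref{thm:bip}, let $A\neq0$ be bipartite on at most
$n$ variables, with sides $H$ and $L$, where $|H|\le h$. Fix an integer
$k\ge1$ and a number $\lambda>0$. We look for matrices $X\succeq0$ and
$X^c\succeq0$, one for each $c\in L$, all indexed by $H\cup L$. Writing
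$p_i=X_{ii}$ and $p_{ci}=X^c_{ii}$, the constraints are
\begin{align}
&\iprod{A,X}\ge\lambda k,\qquad\textstyle\sum_ip_i\le k,\qquad
|X_{ij}|\le p_j\le1&&\text{for all }i,j,\label{eq:c1}\\
&|X_{ci}|\le p_{ci}\le p_c,\qquad\textstyle\sum_jp_{cj}\le k\,p_c
&&\text{for all }c\in L\text{ and all }i,\label{eq:c2}\\
&\textstyle\sum_{i\in H}a_{ij}X^c_{ij}\ge\frac\lambda2\,p_{cj}
&&\text{for all }c,j\in L.\label{eq:c3}
\end{align}
One should think of $X^c/p_c$ as the second moment matrix conditioned on
$x_c\neq0$.

\begin{lemma}\label{lem:feas}
If $\lambda\le\opt(A)$ and some optimal solution has $k$ nonzero variables,
then \eqref{eq:c1}--\eqref{eq:c3} are feasible.
\end{lemma}
\begin{proof}
Let $x$ be that solution, and take $X=xx^T$ and $X^c=x_c^2\,xx^T$. Only
\eqref{eq:c3} needs an argument. If $x_j\ne0$, then setting $x_j$ to zero
cannot improve the ratio, so
$k\,\opt(A)-2x_j(Ax)_j\le(k-1)\,\opt(A)$. Hence
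$x_j(Ax)_j\ge\frac\lambda2x_j^2$ for every $j$. Multiply by $x_c^2$.
\end{proof}

Fix a feasible solution.

\begin{definition}
A set $S\subseteq L$ with $1\le|S|\le h$ is a \emph{cluster} with center
$c\in L$ if $p_c>0$ and $p_{cj}/p_c\ge\gamma/|S|$ for all $j\in S$. The center
need not belong to $S$.
\end{definition}

Start with $U=\emptyset$. While $|U|<h$ and some cluster is disjoint from $U$,
add such a cluster to $U$. The search takes polynomial time: for each $c$,
sort $L\setminus U$ by decreasing $p_{cj}$ and test the prefixes. At the end
either $h\le|U|<2h$, or $|U|<h$ and $L\setminus U$ contains no cluster. We
treat these cases in turn.

\paragraph{Many clusters.}
We draw one conditional Gaussian sample per cluster. The samples are added
together on $H$ and placed side by side on $L$.

\begin{lemma}\label{lem:many}
If $|U|\ge h$, we can find $Y\succeq0$ with
$\iprod{A,Y}\ge\lambda\,\cost(Y)/\sqrt{8\gamma}>0$.
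\end{lemma}
\begin{proof}
Let $S_1,S_2,\dots$ be the chosen clusters, with centers $c_1,c_2,\dots$. Draw
independent vectors $z^s\sim N(0,X^{c_s}/p_{c_s})$, and put
$q_{sj}=p_{c_sj}/p_{c_s}$. Define
\[
w_i=\sum_s\sqrt{\frac{|S_s|}{|U|}}\;z^s_i\quad(i\in H),\qquad
w_j=\frac{z^s_j}{\sqrt{q_{sj}}}\quad(j\in S_s),
\]
and let $w$ be zero on $L\setminus U$. Let $Y$ be the covariance matrix of $w$.
The coordinates in $U$ have variance $1$, and by~\eqref{eq:c2} those in $H$
have variance at most $1$. Hence $0<\cost(Y)\le|H|+|U|\le2|U|$. Using that $A$
is bipartite, then~\eqref{eq:c3}, and then $q_{sj}\ge\gamma/|S_s|$, we get
\[
\iprod{A,Y}
=2\sum_s\sum_{j\in S_s}\sqrt{\frac{|S_s|}{|U|\,q_{sj}}}
\ \sum_{i\in H}a_{ij}\frac{X^{c_s}_{ij}}{p_{c_s}}
\ \ge\ \lambda\sum_s\sum_{j\in S_s}\sqrt{\frac{|S_s|\,q_{sj}}{|U|}}
\ \ge\ \lambda\sqrt{\gamma|U|}.
\]
The lemma follows since $|U|<2\gamma^2$.
\end{proof}

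\paragraph{Few clusters.}
Suppose now that $|U|<h$. Set aside $U'=U\cup\{j\in L:p_j>k/h\}$, which has at
most $2h$ elements, and let $W=\{j\in L\setminus U':p_j>0\}$. Write
$X_{ij}=\iprod{v_i,v_j}$. The key point is that the vectors indexed by $W$
cannot concentrate on any subspace of low dimension.

\begin{lemma}\label{lem:spread}
Let $t\ge k$ be an integer and $P$ an orthogonal projection of rank at most
$t$. Then
\[
\sum_{j\in W}\frac{\norm{Pv_j}^2}{p_j}\le t\gamma\,(3+\ln h).
\]
\end{lemma}
\begin{proof}
Let $C$ be the Gram matrix of the unit vectors $v_j/\sqrt{p_j}$, $j\in W$.
Split it into symmetric matrices as $C=C'+C''$, where $C'$ keeps the entries
$(c,j)$ with $|X_{cj}|\ge\max(p_c,p_j)/\gamma$ and $C''$ keeps the others.

We first bound the operator norm of $C'$. Fix $c\in W$ and sort $j\in W$ by
decreasing $p_{cj}$. For $\ell\le\min(h,|W|)$, the $\ell$th value is below
$\gamma p_c/\ell$, since otherwise the first $\ell$ indices would form a
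cluster disjoint from $U$. In particular, all values from position $h$ onwards
are below $p_c/\gamma$. As $|X_{cj}|\le p_{cj}$, the nonzero entries in row $c$
of $C'$ occur among the first $h$ positions. Therefore
\[
\sum_{j\in W}|C'_{cj}|\sqrt{p_j}
\le\frac1{\sqrt{p_c}}\sum_{\ell=1}^h\frac{\gamma p_c}{\ell}
\le\gamma(1+\ln h)\sqrt{p_c}.
\]
Schur's test with weights $\sqrt{p_j}$ gives $\norm{C'}\le\gamma(1+\ln h)$.

Next we bound the Frobenius norm of $C''$. Its entries satisfy
\[
(C''_{cj})^2\le\frac{|X_{cj}|}{\gamma\min(p_c,p_j)}
\le\frac1\gamma\Big(\frac{|X_{cj}|}{p_c}+\frac{|X_{cj}|}{p_j}\Big).
\]
By~\eqref{eq:c2}, $\sum_j|X_{cj}|\le kp_c$ for each $c\in W$. Hence
$\norm{C''}_F^2\le2nk/\gamma\le2k\gamma^2$.

Let $M$ be the matrix with columns $v_j/\sqrt{p_j}$, $j\in W$. The sum in the
lemma equals $\tr(PMM^T)$, so it is at most the sum of the $t$ largest
eigenvalues of $MM^T$. The nonzero eigenvalues of $MM^T$ are those of $C=M^TM$.
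Thus, for some orthogonal projection $Q$ of rank at most $t$,
\[
\tr(PMM^T)\le\iprod{Q,C}\le t\norm{C'}+\sqrt t\,\norm{C''}_F
\le t\gamma(1+\ln h)+\gamma\sqrt{2kt}.
\]
Now use $k\le t$.
\end{proof}

\begin{lemma}\label{lem:few}
If $|U|<h$, we can find $O(\log n)$ positive semidefinite matrices, of total
cost $O(k\sqrt\gamma\log^{3/2}n)$, whose inner products with $A$ sum to
$\iprod{A,X}$.
\end{lemma}
\begin{proof}
The principal submatrix of $X$ on $H\cup U'$ has order at most $3h$ and trace
at most $k$. Lemma~\ref{lem:decomp} accounts for its contribution at total cost
$O(kh^{1/4})=O(k\sqrt\gamma)$. Rows of $X$ with $p_j=0$ vanish, so it remains
to account for the edges between $H$ and $W$.

Number the elements of $H$ by decreasing $p_i$, so that $p_i\le\min(1,k/i)$.
Partition $H$ into the blocks $I_k=\{i\in H:i\le k\}$ and
$I_t=\{i\in H:t/2<i\le t\}$ for $t=2k,4k,\dots$. A nonempty block has $t=k$ or
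$t<2h$, so there are $O(\log n)$ of them. Since $p_j\le\min(1,k/h)$ on $W$, for
each nonempty block we have
\begin{equation}\label{eq:maxp}
p_i\le2k/t\qquad\text{for all }i\in I_t\cup W.
\end{equation}
Let $P$ be the projection onto the span of $\{v_i:i\in I_t\}$, and let $Z^t$ be
the Gram matrix of the vectors $Pv_i$, $i\in I_t\cup W$. For $i\in I_t$ and
$j\in W$ we have $Z^t_{ij}=X_{ij}$. There are no edges inside $I_t$ or inside
$W$, so
\[
\iprod{A,Z^t}=2\sum_{i\in I_t,\ j\in W}a_{ij}X_{ij}.
\]
Summed over $t$, this is exactly the missing contribution. By Cauchy--Schwarz
and Lemma~\ref{lem:spread},
\[
\sum_i\sqrt{Z^t_{ii}}
\le\sqrt{tk}+\Big(\sum_{j\in W}p_j\Big)^{1/2}
\Big(\sum_{j\in W}\frac{\norm{Pv_j}^2}{p_j}\Big)^{1/2}
=O\big(\sqrt{tk\gamma\log n}\big).
\]
Together with~\eqref{eq:maxp}, this gives
$\cost(Z^t)=O(k\sqrt{\gamma\log n})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
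By Lemma~\ref{lem:small}, it is enough to approximate nonzero instances with a
side of size at most $h$. For such an instance, try every $k\le n$ and every
$\lambda=2^ia_{\max}$ with $0\le i\le\log_2n$. Whenever
\eqref{eq:c1}--\eqref{eq:c3} are feasible, construct $U$ and round the matrices
from Lemma~\ref{lem:many} or Lemma~\ref{lem:few}, as appropriate.

By Lemma~\ref{lem:feas}, some feasible pair has $\lambda\ge\opt/2$. If
$|U|\ge h$ for this pair, then $\lambda\le O(\sqrt{\gamma\log n})\,\alg$. If
$|U|<h$, then
$\lambda k\le\iprod{A,X}\le O(k\sqrt\gamma\log^2n)\,\alg$. In both cases
$\opt\le O(n^{1/6}\log^2n)\,\alg$.
\end{proof}

\subsection{The two-sided objective}

If large negative values of the form count as much as large positive ones, the
bipartite ratio is available for all matrices.

\begin{corollary}\label{cor:abs}
For every $A$, the maximum of $|x^TAx|/\norm{x}_1$ over nonzero
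$x\in\{-1,0,1\}^n$ can be approximated within $O(n^{1/6}\log^2n)$ in randomized
polynomial time.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:bip} to
$\left(\begin{smallmatrix}0&A\\A&0\end{smallmatrix}\right)$. The solutions
$(x,\pm x)$ show that its optimum is at least the maximum we seek. Suppose the
algorithm returns $(y,z)$, of value $\theta>0$. Put $u=(y+z)/2$ and
$v=(y-z)/2$, both in $[-1,1]^n$. Then
\[
u^TAu-v^TAv=y^TAz=\tfrac\theta2(\norm{y}_1+\norm{z}_1)
\ge\tfrac\theta2(\norm{u}_1+\norm{v}_1).
\]
So Lemma~\ref{lem:frac}, applied to $u$ and $A$ or to $v$ and $-A$, gives a
solution of value at least $\theta/2$.
\end{proof}

\section{Hardness of Approximating QP-Ratio}

We now show that the ratios above cannot be made subpolynomial for general
instances, under the following standard assumption (see, e.g.,~\cite{BBH}).

\begin{conjecture}[Planted Clique]\label{conj:pc}
Fix $0<\delta<1/2$ and let $K=\lceil m^{1/2-\delta}\rceil$. No randomized
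polynomial time algorithm distinguishes, with error probability tending to zero
as $m\to\infty$, between the random graph $G(m,1/2)$ and the same graph with a
clique planted on $K$ random vertices.
\end{conjecture}

\subsection{Reduction from Planted Clique}

Let $G$ be the signed adjacency matrix of the input graph, with entries $+1$ on
edges, $-1$ on non-edges and $0$ on the diagonal. The form
$u^TGu-\frac K2\norm{u}^2$ is positive at the indicator of a $K$-clique. In a
random graph it is positive only at vectors with many more than $K$ nonzero
entries. Such vectors have a large Euclidean norm unless their entries are
small. We therefore add a penalty which in effect caps $\norm{u}$.

Let $d$ be the power of $4$ with $m\le d<4m$. Form a $d\times m$ matrix $F$ by
taking $m$ columns of the orthogonal Walsh--Hadamard matrix and multiplying
each by an independent random sign. Thus $F^TF=I$, and all entries of $F$ are
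$\pm1/\sqrt d$. Let $R=\lceil\sqrt{6K\ln m}\,\rceil$. For $y\in[-1,1]^d$ and
$u\in[-1,1]^m$, define
\[
Q(y,u)=u^TGu-\frac K2\norm{u}^2
-12\sqrt d\,\Big\lVert\frac{R}{\sqrt d}\,y-Fu\Big\rVert^2 .
\]

To remove the square terms we use the averaging device from the reduction of
\textsf{QP-Intermediate} to \qpr in~\cite{BCMV}. Replace each $y_i$ by the
average of $r_1=\lceil m^{1/4}\rceil$ new variables, and each $u_j$ by the
average of $r_2=\lceil m^{3/4}\rceil$ new variables. Expand $Q$ and delete the
squares. This defines a \qpr instance $A$ on $n=dr_1+mr_2=\Theta(m^{7/4})$
variables.

The deleted coefficients are $-12R^2/(\sqrt d\,r_1^2)$ and
$-(K/2+12\sqrt d)/r_2^2$. Both are negative and of magnitude $O(m^{-1/2})$.
(Here and below, $\delta$ is fixed and $m$ is large.) So for every
$w\in[-1,1]^n$, with corresponding averages $(y,u)$,
\begin{equation}\label{eq:sandwich}
Q(y,u)\le w^TAw\le Q(y,u)+O(m^{-1/2})\norm{w}_1,
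\qquad\text{and}\qquad\norm{u}_1\le\norm{w}_1/r_2.
\end{equation}

\begin{lemma}[Completeness]\label{lem:yes}
If the graph has a $K$-clique, then with high probability
$\opt(A)=\Omega(m^{-1/4-2\delta})$.
\end{lemma}
\begin{proof}
Let $u$ be the indicator of the clique and let $y=\sqrt d\,Fu/R$. Each
coordinate of $\sqrt d\,Fu$ is a sum of $K$ independent signs. By Hoeffding's
inequality and a union bound, $y\in[-1,1]^d$ except with probability
$2d/m^3$. The penalty term vanishes, so $Q(y,u)=K(K-1)-K^2/2\ge K^2/4$.

Give every new variable the value of the coordinate it replaces. The resulting
$w$ has $\norm{w}_\infty=1$ and $\norm{w}_1\le dr_1+Kr_2=O(m^{5/4})$. The claim
follows from~\eqref{eq:sandwich} and Lemma~\ref{lem:frac}.
\end{proof}

\begin{lemma}[Soundness]\label{lem:no}
If the graph is drawn from $G(m,1/2)$, then with high probability
$\opt(A)=O(m^{-1/2+3\delta/2}\log m)$.
\end{lemma}
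\begin{proof}
Let $s=\lfloor K^2/(2^{12}\ln m)\rfloor$. We use two facts that hold with high
probability. The first is $\norm{G}\le3\sqrt m$, which follows from the bound
$(2+o(1))\sqrt m$ of F\"uredi and Koml\'os~\cite{FK}. The second is that every
$s\times s$ principal submatrix of $G$ has norm at most $K/8$.

To see the second fact, note that for a fixed unit vector $v$, Hoeffding's
inequality gives $\Pr[|v^TGv|>\tau]\le2e^{-\tau^2/4}$. Take
$\tau=4\sqrt{s\ln m}$, and take a union bound over the at most $m^s$ supports
and a $1/4$-net of size at most $9^s$ in the unit sphere of each. The failure
probability is at most $2(9m^{-3})^s=o(1)$. The norm of a symmetric matrix is
at most twice the largest absolute value of its form on such a net, and
$2\tau\le K/8$.

Now consider any $y\in[-1,1]^d$ and $u\in[-1,1]^m$. Suppose first that
$\norm{u}\ge2R$. Since $\norm{Ry/\sqrt d}\le R$ and $\norm{Fu}=\norm{u}$, the
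penalty is at least $3\sqrt d\,\norm{u}^2\ge u^TGu$. Hence $Q(y,u)\le0$.

Suppose instead that $\norm{u}<2R$. Write $u=u'+u''$, where $u'$ keeps the $s$
coordinates of largest magnitude. By the two facts, the AM--GM inequality and
$K\le\sqrt m$,
\[
u^TGu\le\frac K8\norm{u'}^2+6\sqrt m\,\norm{u'}\norm{u''}+3\sqrt m\,\norm{u''}^2
\le\frac K4\norm{u'}^2+\frac{75m}K\norm{u''}^2 .
\]
Moreover
$\norm{u''}^2\le\norm{u''}_\infty\norm{u}_1\le(2R/\sqrt s)\norm{u}_1$. So in
both cases
\[
Q(y,u)\le\frac{150\,mR}{K\sqrt s}\,\norm{u}_1
=O\big(m^{1/4+3\delta/2}\log m\big)\,\norm{u}_1 .
\]
Substituting this into~\eqref{eq:sandwich} proves the lemma.
\end{proof}

\begin{theorem}\label{thm:hard}
Assume Conjecture~\ref{conj:pc}. For every $\eps>0$, no randomized polynomial
time algorithm approximates \qpr within a factor $n^{1/7-\eps}$.
\end{theorem}
\begin{proof}
We may assume $\eps<1/7$. Take $\delta=\eps/3$. The bounds in
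Lemmas~\ref{lem:yes} and~\ref{lem:no} differ by a factor
\[
\Omega\big(m^{1/4-7\delta/2}/\log m\big)=\Omega\big(n^{1/7-2\delta}/\log n\big),
\]
which exceeds $n^{1/7-\eps}$ for large $n$. Given an approximation algorithm,
repeat it to make its failure probability $o(1)$, and compare the best value
found with the bound of Lemma~\ref{lem:no}. This distinguishes the two
distributions, contradicting the conjecture.
\end{proof}

\end{document}
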